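# Which unitary operators have hypercyclic finite rank perturbations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin constructed a unitary operator with a hypercyclic rank two perturbation, and Grivaux lowered the rank to one. We determine all unitary operators that have hypercyclic finite rank perturbations of arbitrarily small norm: they are the singular unitary operators of finite multiplicity with perfect spectrum. The perturbed operator can be made mixing and frequently hypercyclic. In multiplicity one, rank two always suffices and is sometimes necessary, while rank one suffices if the operator is diagonal or its spectrum is the whole circle. We also solve the corresponding trace class problem, and show that every nonempty closed subset of the circle is the spectrum of a mixing rank one perturbation of a unitary operator.

## 1. Introduction

Hilbert spaces are complex and separable. An operator $T$ is

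- *hypercyclic* if some orbit $\{T^nx\}$ is dense;
- *supercyclic* if the scalar multiples of some orbit are dense;
- *mixing* if, for all nonempty open sets $O,O'$, the set $T^nO$ meets $O'$ for all large $n$;
- *frequently hypercyclic* if some orbit visits each nonempty open set with positive lower density;
- *chaotic* if it is hypercyclic and its periodic vectors are dense.

### Previous results

Answering a question of Salas, Shkarin [Sh] constructed a unitary $U$ and an operator $R$ of rank at most two such that $U+R$ is hypercyclic. He asked whether rank one is possible, and whether a finite rank perturbation of a hyponormal operator can be mixing [Sh, Questions 4.1 and 4.2].

Grivaux [G1] answered the first question with a rank one example that is frequently hypercyclic and chaotic. Baranov and Lishanskii [BL] gave a second construction. Baranov, Kapustin and Lishanskii [BKL] showed, in particular, that every perfect Carleson set is both the spectrum and the point spectrum of a hypercyclic rank one perturbation of some unitary operator.

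In all these results, $U$ is produced by the construction and cannot be prescribed. Three problems are posed in [BL]:

1. Describe the unitary operators that have a hypercyclic rank one perturbation.
2. Can such a unitary operator have spectrum $\mathbb T$?
3. Can its spectral measure be absolutely continuous, or singular continuous?

The first problem and the singular continuous case of the third are raised again in [BKL].

### New results

A unitary operator $U$ is *singular* if its spectral measure is carried by a Lebesgue null set; atoms are allowed. Its *multiplicity* $m(U)\le\infty$ is the least number of summands in a representation of $U$ as multiplication by $z$ on $\bigoplus_jL^2(\mu_j)$. We shall use the condition

$(*)$ the continuous part of the spectral measure of $U$ vanishes on the boundary of $\sigma(U)$ relative to $\mathbb T$.

It holds if $U$ is diagonal, if $\sigma(U)=\mathbb T$, or if $\sigma(U)$ is a finite union of arcs.

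**Theorem A.** *For a unitary operator $U$ on an infinite-dimensional Hilbert space, the following are equivalent.*

(a) *For every $\varepsilon>0$ there is a finite rank $R$ with $\|R\|<\varepsilon$ such that $U+R$ is hypercyclic.*

(b) *$U$ is singular, $m(U)<\infty$, and $\sigma(U)$ has no isolated points.*

(c) *For every $\varepsilon>0$ there is $R$ with $\operatorname{rank}R\le 2m(U)$ and $\|R\|<\varepsilon$ such that $U+R$ is mixing and frequently hypercyclic.*

*Under $(*)$ one can take $\operatorname{rank}R=m(U)$ in* (c). *No perturbation of rank less than $m(U)$ is hypercyclic. If the roots of unity in $\sigma(U)\setminus\sigma_p(U)$ are dense in $\sigma(U)$, then $U+R$ can also be made chaotic.*

*If $\sigma(U)$ is perfect, then* (a)–(c) *are equivalent to the existence of a single hypercyclic finite rank perturbation, of any norm.*

For example, a unitary operator with spectrum $\mathbb T$ has a hypercyclic perturbation of rank at most $r$ if and only if it is singular and $m(U)\le r$. Without $(*)$, the bound in (c) cannot be lowered in multiplicity one.

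**Theorem B.** *Let $U$ be multiplication by $e^{it}$ on $L^2(\mu)$, where $\mu$ is the standard measure on the middle-thirds Cantor set. The least rank of a hypercyclic perturbation of $U$ is two.*

**Theorem C.** *If a unitary operator $U$ is not singular, then no trace class perturbation of $U$ is supercyclic. A unitary operator has hypercyclic perturbations of arbitrarily small trace norm if and only if it is singular and has no isolated eigenvalue of finite multiplicity. In that case the perturbed operators can be taken mixing.*

**Theorem D.** *The spectra of hypercyclic rank one perturbations of unitary operators are exactly the nonempty closed subsets of $\mathbb T$. Each such set is the spectrum of a mixing rank one perturbation.*

These results answer Shkarin's mixing question affirmatively, with a unitary operator and rank one. They settle Problem 2 affirmatively. They also settle Problem 3: singular continuous spectrum is possible, and an absolutely continuous part is not. They solve Problem 1 for all operators with perfect spectrum that satisfy $(*)$.

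**Method.** We cut $U$ into pieces supported on compact null sets. On each piece we find a small perturbation with a complete system of eigenvectors (Section 4). We then join the pieces without increasing the rank (Section 5). Adding spectrum near an existing eigenvalue to create a nearby eigenvector is an idea from [G1], and Herglotz functions were used for this purpose in [BL]. The joining operation is the cascade connection of linear systems theory.

## 2. Preliminaries

We write $a\otimes b$ for the operator $f\mapsto\langle f,b\rangle a$, and $N(T,\lambda)=\bigcup_k\ker(T-\lambda)^k$ for a root space. A family of vectors or subspaces is *complete* if its span is dense. We use two known criteria.

**Mixing criterion** (Grivaux and Shkarin; see [BM, Chapter 2]). If the spaces $\ker(T-\lambda)^k\cap\operatorname{ran}(T-\lambda)^k$, with $\lambda\in\mathbb T$ and $k\ge1$, form a complete family, then $T$ is mixing.

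**Grivaux's criterion** ([G2]; see also [G1, Section 2]). Suppose $(u_n)$ is a complete sequence of eigenvectors of $T$ with distinct unimodular eigenvalues, and each $u_n$ lies in the closure of $\{u_k:k\ne n\}$. Then the unimodular eigenvectors of $T$ are *perfectly spanning*. This means that, for some continuous probability measure $\nu$ on $\mathbb T$, the family $\{\ker(T-\lambda)\}_{\lambda\in X}$ is complete whenever $\nu(X)=1$. Every operator with this property is frequently hypercyclic.

Mixing, perfect spanning and density of periodic vectors all pass to finite direct sums. Mixing also passes to bounded countable orthogonal sums, because finitely supported vectors are dense.

The adjoint of a hypercyclic operator $T$ has no eigenvalues [BM, Chapter 1]. Hence $T-z$ is invertible whenever it is Fredholm of index zero. It follows that

$$\sigma(U+R)=\sigma_{\rm ess}(U)\quad\text{if $U$ is unitary, $R$ is compact and $U+R$ is hypercyclic.}\tag{1}$$

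**Lemma 1.** *A unitary operator $U$ with perfect spectrum $E$ is an orthogonal sum of $m(U)$ operators of multiplicity one, each with spectrum $E$.*

*Proof.* Let $G=\mathbb Z/m(U)\mathbb Z$, or $G=\mathbb Z$ if $m(U)=\infty$. Represent $U$ on $\bigoplus_{j\in G}L^2(\mu_j)$, with $\operatorname{supp}\mu_0=E$ and $\sum\|\mu_j\|<\infty$.

Every nonempty relatively open $O\subset E$ contains a compact set of positive $\mu_0$-measure that is nowhere dense in $E$. To see this, remove a countable dense set of non-atoms and use inner regularity. We can therefore choose, successively, pairwise disjoint such sets $K_{O,i}\subset O$, for $i\in G$ and $O$ in a countable base of $E$.

This gives a Borel partition $(X_i)_{i\in G}$ of $\mathbb T$ with $\operatorname{supp}(\mu_0|_{X_i})=E$ for every $i$. The measures $\tilde\mu_j=\sum_i\mu_{j-i}|_{X_i}$ all have support $E$, and $\bigoplus_j L^2(\tilde\mu_j)$ again represents $U$. ∎

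## 3. Obstructions

**Lemma 2.** *If $U$ is unitary and $T=U+R$ is hypercyclic, then no proper reducing subspace of $U$ contains $\operatorname{ran}R$. In particular, $m(U)\le\operatorname{rank}R$.*

*Proof.* Let $P$ project onto the orthogonal complement of a reducing subspace containing $\operatorname{ran}R$. Then $PT=UP$, so $\|PT^nx\|$ is independent of $n$. A dense orbit forces $P=0$. ∎

The next proof uses the Hilbert space valued form of the classical Kolmogorov–Smirnov theorem. If $\tau$ is a Hilbert space valued measure of finite variation on $\mathbb T$, then $\int(z-\zeta)^{-1}d\tau(\zeta)$ belongs to $H^{1/2}$ of the exterior disc, with quasinorm at most $C\|\tau\|$. In particular, it has nontangential limits in norm almost everywhere. The estimate follows from the scalar one by averaging over Gaussian combinations of the coordinates of $\tau$.

**Proposition 3.** *If $U$ is unitary and not singular, and $R$ is of trace class, then $T=U+R$ is not supercyclic.*

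*Proof.* We construct a stationary wave operator with values in a space of measurable functions.

There are a set $\Delta\subset\mathbb T$ of positive Lebesgue measure and a reducing subspace of $H$, identified with $L^2(\Delta)$, on which $U$ is multiplication by $\zeta$. Let $\Pi$ be the projection onto it. Factor $R=AB$ with Hilbert–Schmidt operators $A:\ell^2\to H$ and $B:H\to\ell^2$. Then $(\Pi Av)(\zeta)=\langle v,\alpha(\zeta)\rangle$ for some $\alpha\in L^2(\Delta;\ell^2)$. For $|z|>1$ put

$$\Phi_f(z)=B(z-U)^{-1}f,\qquad G(z)=I-B(z-U)^{-1}A .$$

Let $P(\cdot)$ be the spectral measure of $U$. By Cauchy–Schwarz, $BP(\cdot)f$ has variation at most $\|B\|_2\|f\|$. Similarly, $BP(\cdot)A$ has variation at most $\|B\|_2\|A\|_2$ in Hilbert–Schmidt norm. So $\Phi_f$ and $I-G$ have nontangential limits almost everywhere, the latter in Hilbert–Schmidt norm. Moreover, the boundary function of $\Phi_f$ depends continuously on $f$ for convergence in measure.

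The regularized determinant $\det_2G(z)$ is analytic and tends to $1$ at infinity. It has nontangential limits $\det_2G(\zeta)$, since $\det_2$ is continuous in Hilbert–Schmidt norm [Si, Chapter 9]. By the Luzin–Privalov uniqueness theorem, these limits are nonzero almost everywhere. Thus $G(\zeta)$ is invertible almost everywhere, and

$$(Wf)(\zeta)=(\Pi f)(\zeta)+\langle G(\zeta)^{-1}\Phi_f(\zeta),\alpha(\zeta)\rangle,\qquad \zeta\in\Delta,$$

defines a linear map that is continuous for convergence in measure. The identities

$$\Phi_{Tf}=z\Phi_f-GBf,\qquad \Pi Tf=\zeta\,\Pi f+\langle Bf,\alpha\rangle$$

give $WTf=\zeta Wf$.

Let $\Delta'\subset\Delta$ be measurable and put $f_n=\zeta^n1_{\Delta'}$. Bessel's inequality gives $\sum_k\|Bf_k\|^2\le\|B\|_2^2$. Since $\Phi_{f_n}(z)=\sum_{k\ge0}z^{-k-1}Bf_{n+k}$, we have $\Phi_{f_n}\to0$ in $L^2(\mathbb T;\ell^2)$. Hence $|Wf_n|\to1_{\Delta'}$ in measure.

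Suppose $x$ is supercyclic. Since $|W(cT^nx)|=|c|\,|Wx|$, continuity shows that every $|Wf|$ is a constant multiple of $|Wx|$. The same is then true of every indicator $1_{\Delta'}$, which is impossible. ∎

**Proposition 4.** *The operator $U$ of Theorem B has no hypercyclic rank one perturbation.*

*Proof.* Let $\mathcal C$ be the Cantor set, and suppose $T=U+a\otimes b$ is hypercyclic. By Lemma 2, $a\neq0$ almost everywhere and $b$ is not the zero vector. So $g=a\bar b/(ie^{it})$ is a nonzero element of $L^1(\mu)$. Uniformly for $|\omega|<2$, $\omega\notin\mathcal C$, we have

$$D(\omega):=1+\int\frac{a\bar b\,d\mu}{e^{it}-e^{i\omega}}=\int\frac{g\,d\mu}{t-\omega}+O(1).$$

If $D(\omega)=0$, then $(U-e^{i\omega})^{-1}a$ is an eigenvector of $T$ with eigenvalue outside $\sigma(U)$, contrary to (1). We show that $D$ has a zero.

For $x\in\mathcal C$, let $I_n=[x_n,x_n+3^{-n}]$ be the interval of generation $n$ containing $x$. By the differentiation theorem, we can choose $x$ with $g(x)\ne0$ and

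$$\eta_n:=2^n\int_{I_n}|g-g(x)|\,d\mu\to0 .$$

For $w$ in the disc $\Omega=\{|w-\frac12|<\frac16\}$ put $\omega_n=x_n+3^{-n}w$. For $j<n$, the set $\mathcal C\cap (I_j\setminus I_{j+1})$ has measure $2^{-j-1}$ and lies at distance at least $3^{-j-1}$ from $\omega_n$. Hence, locally uniformly in $\Omega$,

$$\Big(\frac23\Big)^n\int\frac{|g-g(x)|}{|t-\omega_n|}\,d\mu\le\frac{\eta_n}{\operatorname{dist}(w,\mathcal C)}+3\sum_{j<n}\Big(\frac23\Big)^{n-j}\eta_j\longrightarrow0 .$$

The same decomposition and self-similarity give

$$\Big(\frac23\Big)^n\int\frac{d\mu}{t-\omega_n}=F(w)+h_n(w),\qquad F(w)=\int\frac{d\mu}{t-w},$$

where $h_n$ is analytic in $\Omega$, real on $(\frac13,\frac23)$, and bounded by $3$.

By Montel's theorem, a subsequence of $(2/3)^nD(\omega_n)$ converges locally uniformly to $g(x)(F+h)$, where $|h|\le 3$ and $h$ is real on $(\frac13,\frac23)$. On this interval $F$ runs from $-\infty$ to $+\infty$. So $F+h$ is nonconstant and has a zero in $\Omega$. By Hurwitz's theorem, $D$ has a zero. ∎

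## 4. A local construction on the line

**Lemma 5.** *Let $\mu\ne0$ be a finite measure without atoms whose support $K\subset(-\infty,0)$ is compact and Lebesgue null. Let $M$ be multiplication by $x$ on $L^2(\mu)$, let $d=\operatorname{dist}(0,K)$, and let $Z\subset\mathbb R\setminus\{0\}$ be countable.*

(a) *There is $R$ of rank one, with $\|R\|<6d$, such that $M+R$ has a complete system of eigenvectors whose eigenvalues are $0$ and points of $\operatorname{conv}K\setminus(K\cup Z)$.*

(b) *Let $F\subset\mathbb R$ be closed and without isolated points, and suppose every point of $K$ is an accumulation point of $F$ from the right. There is $R$ of rank at most two, with $\|R\|<6d$, such that $M+R$ has a complete system of eigenvectors whose eigenvalues are $0$ and points of $F\setminus(K\cup Z)$.*

*Proof.* Put $(l_0,r_0)=(-d,\infty)$, and let $(l_n,r_n)$, $n\ge1$, be the bounded components of $\mathbb R\setminus K$.

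**Step 1: a self-adjoint perturbation.** Choose a strictly positive $w\in L^1(\mu)$ such that

$$\int\frac{w\,d\mu}{|x|}=1,\qquad\int w\,d\mu<2d,\qquad\int\frac{w\,d\mu}{|x-p|}=\infty\quad\text{for every finite endpoint }p\in\{l_n,r_n\}.$$

To construct it, let $(p_k)$ list each endpoint infinitely often, and put $I_k=[p_k-2^{-k},p_k+2^{-k}]$. Start with $1+\sum_k2^{-k}1_{I_k}/\mu(I_k)$, add a large multiple of $1_{[-3d/2,-d]}$, and normalize.

For $\gamma>1$ put

$$a=\sqrt{\gamma w},\qquad M_1=M+a\otimes a,\qquad D(z)=1+\int\frac{a^2\,d\mu}{x-z}.$$

The vector $a$ is cyclic for $M_1$, and its spectral measure $\rho$ satisfies

$$\frac1{D(z)}=1+\int\frac{d\rho(t)}{z-t}.$$

The spectral averaging theorem ([SW], [Si, Chapter 11]) says that the spectral measures of $\sqrt w$ for the operators $M+\gamma\sqrt w\otimes\sqrt w$ integrate over $\gamma\in\mathbb R$ to Lebesgue measure. Hence $\rho(K\cup Z)=0$ for almost every $\gamma>1$. Fix such a $\gamma$ with $\|a\|^2<2d$.

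On $(l_n,r_n)$ the function $D$ increases from $-\infty$ to $+\infty$ if $n\ge1$, and from $-\infty$ to $1$ if $n=0$. So it has exactly one zero $t_n$ in each of these intervals. It has no other zeros off $K$. Also $t_0>0$, because $D(0)=1-\gamma<0$. Thus $M_1$ has an orthonormal basis $(e_n)_{n\ge0}$ with $M_1e_n=t_ne_n$ and $t_n\notin Z$.

**Step 2: proof of (a).** We have $|\langle e_0,a\rangle|\,\|a\|=\|(t_0-M)e_0\|\ge t_0$. So $\tau=t_0/\langle e_0,a\rangle$ satisfies $|\tau|\le\|a\|$. Put $R=(a-\tau e_0)\otimes a$. Then $\|R\|<4d$ and $(M+R)e_0=0$. For $n\ge1$, the vector $e_n-\tau t_n^{-1}\langle e_n,a\rangle e_0$ is an eigenvector with eigenvalue $t_n$. These vectors, together with $e_0$, are complete.

**Step 3: the eigenvalues for (b).** For $s=(s_n)\in\prod_{n\ge0}[l_n,t_n]$ put

$$P_s(z)=\prod_n\frac{z-s_n}{z-t_n}.$$

The product converges locally uniformly off the compact set $K\cup\{t_n\}$. For $\operatorname{Im}z>0$ it equals $\exp\sum_n\int_{s_n}^{t_n}(z-t)^{-1}dt$, so $\operatorname{Im}P_s\le0$ there. Consequently

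$$P_s(z)=1+\int\frac{d\rho_s(t)}{z-t},\qquad\rho_s\ge0,\qquad\|\rho_s\|=\sum_n(t_n-s_n),\tag{2}$$

with $\rho_s$ supported on $K\cup\{t_n\}$.

Since $K$ is null, the boundary argument of $D$ is almost everywhere $\pi$ times the indicator of $\bigcup(l_n,t_n)$. The exponential representation of Herglotz functions [AD] gives $1/D=P_l$, where $l=(l_n)$. In particular, $\rho_l=\rho$ and $\sum(t_n-l_n)=\|a\|^2$.

The map $s\mapsto\rho_s$ is weak-star continuous for the product topology, because the masses are bounded and $P_s(z)$ is continuous in $s$. Hence $s\mapsto\rho_s(K)$ is upper semicontinuous, and $\mathcal G=\{s:\rho_s(K)=0\}$ is a $G_\delta$ set.

We claim that $s\in\mathcal G$ whenever $s_n=l_n$ for all $n>N$. Put $q=\prod_{n\le N}(z-l_n)$ and $\tilde q=\prod_{n\le N}(z-s_n)$. Then $qP_s=\tilde q/D$, so $q\rho_s=\tilde q\rho$ by uniqueness of Cauchy transforms. Thus $\rho_s|_K$ is carried by $\{l_0,\dots,l_N\}$. At these points,

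$$\rho_s(\{l_n\})=\lim_{t\downarrow l_n}(t-l_n)P_s(t)=0,$$

since $D(t)\to-\infty$. This proves the claim.

For $n\ge1$, the set $F_n=\overline{F\cap(l_n,t_n)}$ is perfect and contains $l_n$. By the claim, $\mathcal G$ meets the compact space $\{0\}\times\prod_{n\ge1}F_n$ in a dense $G_\delta$ set. Each condition $s_n\notin Z\cup\{l_n,t_n\}$ also defines a residual subset of this space. By Baire's theorem we can fix $s\in\mathcal G$ with

$$s_0=0,\qquad s_n\in (F\cap(l_n,t_n))\setminus Z\quad(n\ge1).$$

Put $c_n=\rho_s(\{t_n\})>0$. Since $\rho_s(K)=0$ and $P_s(s_k)=0$, we obtain

$$\sum_n\frac{c_n}{t_n-s_k}=1\qquad(k\ge0).\tag{3}$$

**Step 4: making the eigenvectors complete.** Put

$$Q_N(z)=\prod_{k<N}\frac{z-t_k}{z-s_k},\qquad P^{N}=P_sQ_N=\prod_{n\ge N}\frac{z-s_n}{z-t_n},\qquad\varepsilon_N=\sum_{n\ge N}(t_n-s_n).$$

The residue of $P^N$ at $t_n$ is $c_n^N:=c_nQ_N(t_n)$. The function $P^N$ is itself of the form (2), so $c_n^N\ge0$ and $\sum_nc_n^N\le\varepsilon_N$.

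Choose $0=N_0<N_1<\cdots$ with $\varepsilon_{N_i}\le4^{-i}\varepsilon_0$. Define vectors $u,v$ by their coordinates in the basis $(e_n)$:

$$v_n=\Big(\sum_{i\ge0} c_n^{N_i}\Big)^{1/2},\qquad u_n=\frac{c_n}{v_n}.$$

Then $\|v\|^2\le\frac43\varepsilon_0$, and

$$\sum_n\big(c_n^{N_i}/v_n\big)^2\le\sum_nc_n^{N_i}\le\varepsilon_{N_i}.\tag{4}$$

Taking $i=0$ gives $\|u\|^2\le\varepsilon_0\le\|a\|^2$. So $R=a\otimes a-u\otimes v$ has norm less than $6d$.

The vectors $f_k=\big(u_n/(t_n-s_k)\big)_n$ are square summable. By (3), they satisfy $(M+R)f_k=s_kf_k$.

It remains to show that they are complete. Fix $j$ and let $N>j$. The rational function $Q_N(z)/(z-t_j)$ is a linear combination of the functions $1/(z-s_k)$, $k<N$. The same combination of the $f_k$ has coordinates

$$u_jQ_N'(t_j)=\frac{P^N(t_j)}{v_j}\quad\text{at }n=j,\qquad\frac{c_n^N}{v_n(t_n-t_j)}\quad\text{at }n\ne j.$$

Now $P^N(t_j)\to1$ and $\inf_{n\ne j}|t_n-t_j|>0$. By (4), these vectors converge to $e_j/v_j$ along $N=N_i$. So $(f_k)$ is complete. ∎

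## 5. Joining pieces without increasing the rank

In this section, $\mu$ is a finite singular measure with perfect support $E\subset\mathbb T$, and $U$ is multiplication by $z$ on $H=L^2(\mu)$. Put $r=1$ if $(*)$ holds, and $r=2$ otherwise.

Let $E^*$ be the set of points of $E$ that are not atoms; it is dense in $E$. For compact $K\subset E$, write $H_K=L^2(\mu|_K)\subset H$ and $U_K=U|_{H_K}$. Perturbations defined on $H_K$ are extended by zero to $H$.

### Blocks

A *block* is a compact set $K\subset E$ of positive measure and diameter less than $1/20$, of one of the following two kinds. Here $[K]$ denotes the shortest closed arc containing $K$.

- $K$ consists of a single atom.
- $K\subset E^*$ is Lebesgue null, equals $\operatorname{supp}(\mu|_K)$, and contains no endpoint of a component of $\mathbb T\setminus E$. If $r=1$, we also require $[K]\subset E$.

In both cases there are points of $E^*\setminus[K]$ arbitrarily close to $K$.

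*Every Borel set $X$ with $\mu(X)>0$ contains a block.* This is clear if $X$ contains an atom. Otherwise, intersect $X$ with a Lebesgue null subset of $E$ carrying $\mu$, and remove the countably many endpoints. Then intersect with a short arc so that positive measure remains. If $r=1$, condition $(*)$ lets us take this arc inside $E$. Finally, pass to a compact subset of positive measure, and take the support of the restriction of $\mu$ to it.

Call $(L,S)$ a *good pair* if

- $L$ is a finite union of blocks;
- $S$ is an operator on $H_L$ with $\operatorname{rank}(S-U_L)\le r$;
- the root spaces $N(S,\lambda)$, $\lambda\in E^*\setminus L$, are complete in $H_L$.

Since $\mathbb C\setminus L$ is connected, the analytic Fredholm theorem shows that every point of $\sigma(S)\setminus L$ is an isolated eigenvalue with a Riesz projection of finite rank. This projection annihilates the other root spaces, so completeness forces the point to lie in $E^*$. Thus

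$$\sigma(S)\setminus L\ \text{ is a countable subset of }E^*,\text{ and so is $\mu$-null}.\tag{5}$$

**Lemma 6.** *Let $K$ be a block, and let $\lambda\in E^*\setminus[K]$ satisfy $\operatorname{dist}(\lambda,K)<1/20$. There is a good pair $(K,S')$ such that $\lambda$ is an eigenvalue of $S'$ and $\|S'-U_K\|\le24\operatorname{dist}(\lambda,K)$.*

*Proof.* If $K$ is a single atom, take $S'=\lambda I$.

Otherwise put $\phi(t)=\lambda(1\pm it)/(1\mp it)$, with signs chosen so that $\phi^{-1}([K])\subset(-\infty,0)$. Transfer $\mu|_K$ to the line, so that $U_K=\phi(M)$. Since $|\phi(t)-\lambda|=2|t|/\sqrt{1+t^2}$, we have

$$d:=\operatorname{dist}(0,\phi^{-1}K)\le\operatorname{dist}(\lambda,K).$$

Apply Lemma 5 with $Z$ the preimage of the set of atoms of $\mu$. Use part (a) if $r=1$, and part (b) with $F=\phi^{-1}(E)$ if $r=2$. We get $\|R\|<6d<1/2$.

Put $S'=\phi(M+R)$. Its eigenvectors with eigenvalues in $E^*\setminus K$ are complete, and $\phi(0)=\lambda$ is an eigenvalue. Since $\phi(t)=\lambda\big(2(1\mp it)^{-1}-1\big)$, the resolvent identity shows that $S'-U_K$ has rank at most $r$ and norm at most $2\|R\|/(1-\|R\|)\le24d$. ∎

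### Extensions

A good pair $(L\cup K,S^+)$ is a *$\delta$-extension* of a good pair $(L,S)$ if

- $K$ is a block disjoint from $L\cup\sigma(S)$;
- $\|(S^+-U_{L\cup K})-(S-U_L)\|<\delta$;
- there is $Y:H_L\to H_K$ with $\|Y\|<\delta$ such that the injective map $Jx=x+Yx$ satisfies $S^+J=JS$.

**Lemma 7.** *Let $(L,S)$ be a good pair and let $\delta>0$.*

(i) *For every block $K$ disjoint from $L\cup\sigma(S)$ there is a $\delta$-extension $(L\cup K,S^+)$.*

(ii) *Let $\lambda\in E^*\setminus L$ and $x\in H_L$. There is a block $K$ in the $\delta$-neighbourhood of $\lambda$ with the following property. Every $\lambda'\in E^*$ sufficiently close to $\lambda$, including $\lambda'=\lambda$, lies outside $L\cup K$ and admits a $\delta$-extension $(L\cup K,S^+)$ and a vector $g$ with*

$$(S^+-\lambda')g=Jx,\qquad|\lambda'-\lambda|\,\|g\|<\delta .$$

*Proof.* **The coupling.** Let $K$ be a block disjoint from $L\cup\sigma(S)$. Let $(K,S')$ be a good pair with $\beta:=\|S'-U_K\|<\operatorname{dist}(K,L)$. Factor

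$$S-U_L=AB,\qquad S'-U_K=A'B'$$

through $\mathbb C^r$, with $\|A'\|=\|B'\|=\sqrt\beta$. The factors $A,B$ remain fixed throughout the proof. On $H_L\oplus H_K$ consider

$$\tilde S=\begin{pmatrix}S&AB'\\0&S'\end{pmatrix}=\begin{pmatrix}U_L&0\\-A'B&U_K\end{pmatrix}+\begin{pmatrix}A\\A'\end{pmatrix}\begin{pmatrix}B&B'\end{pmatrix}.$$

Let $k(s,t)$, for $s\in K$ and $t\in L$, be the integral kernel of $A'B$. Let $Y$ have kernel $k(s,t)/(t-s)$. Then

$$YU_L-U_KY=A'B,\qquad\|Y\|\le\frac{\sqrt{r\beta}\,\|B\|}{\operatorname{dist}(K,L)}.$$

With $X=\begin{pmatrix}I&0\\Y&I\end{pmatrix}$, it follows that

$$S^+:=X\tilde SX^{-1}=U_{L\cup K}+X\begin{pmatrix}A\\A'\end{pmatrix}\begin{pmatrix}B&B'\end{pmatrix}X^{-1}.\tag{6}$$

So $S^+-U_{L\cup K}$ has rank at most $r$, and $Jx=X(x,0)$ satisfies $S^+J=JS$.

We check that the root vectors of $\tilde S$ with eigenvalues in $E^*\setminus(L\cup K)$ are complete. Their closed span contains $H_L\oplus0$, because $\sigma(S)$ misses $K$. Next let $0\ne x'\in N(S',\kappa)$ with $\kappa\in E^*\setminus K$. Then $\kappa\notin L$, since $\operatorname{dist}(\kappa,K)\le\beta$. The Riesz projection of $\tilde S$ at $\kappa$ has finite rank and is triangular, so it maps $(0,x')$ to a root vector of the form $(y,x')$. The vectors $x'$ are complete in $H_K$. Thus $(L\cup K,S^+)$ is a good pair.

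By (6), this pair is a $\delta$-extension once $\beta$ is small enough in terms of $\delta$, $A$, $B$ and a lower bound for $\operatorname{dist}(K,L)$.

**Proof of (i).** Apply Lemma 6 at a point of $E^*\setminus[K]$ sufficiently close to $K$, and use the coupling.

**Proof of (ii).** Put $d_0=\operatorname{dist}(\lambda,L)$, and let $\eta<d_0/4$ be small. One of the two open arcs of length $\eta$ with endpoint $\lambda$ has positive measure. By (5), it contains a block $K$ disjoint from $\sigma(S)$. We have $\operatorname{dist}(K,L)\ge d_0/2$.

Let $\lambda'\in E^*$ satisfy $|\lambda'-\lambda|\le\frac12\operatorname{dist}(\lambda,K)$. Then $\lambda'\notin L\cup[K]$ and

$$|\lambda'-\lambda|\le\operatorname{dist}(\lambda',K)\le2\eta .$$

Lemma 6 gives $S'$ with $\beta\le48\eta$ and a unit vector $e$ with $S'e=\lambda'e$. Moreover,

$$\sqrt\beta\,\|B'e\|\ge\|(\lambda'-U_K)e\|\ge\operatorname{dist}(\lambda',K)>0.\tag{7}$$

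Put $y=(U_L-\lambda')^{-1}x$ and $c=\|By\|/\|B'e\|$. Note that $\|y\|\le2\|x\|/d_0$.

Before forming the coupling, replace $(A',B')$ by $(A'Q^*,QB')$, where the unitary $Q$ on $\mathbb C^r$ is chosen so that the new $B'$ satisfies $cB'e=-By$. Then

$$(\tilde S-\lambda')(y,ce)=(x+ABy+cAB'e,\,0)=(x,0).$$

So $g=X(y,ce)$ satisfies $(S^+-\lambda')g=Jx$. By (7),

$$|\lambda'-\lambda|\,\|g\|\le\|X\|\big(\eta+\sqrt{48\eta}\,\|B\|\big)\|y\|.$$

The right side tends to zero with $\eta$, uniformly in $K$ and $\lambda'$. A sufficiently small $\eta$ meets all requirements. ∎

### The limit operator

**Proposition 8.** *Let $\Lambda\subset E^*$ be dense in $E$, and let $0<\varepsilon<1$. There is $R$ with $\operatorname{rank}R\le r$ and $\|R\|<\varepsilon$ such that $T=U+R$ is mixing and satisfies Grivaux's criterion with eigenvalues in $\Lambda$.*

*Proof.* Put $\delta_p=2^{-p-1}\varepsilon$. By Lemma 6 there is a good pair $(L_1,T_1)$ with $\|T_1-U_{L_1}\|<\varepsilon/2$. At step $p\ge1$ we construct a $\delta_p$-extension $(L_{p+1},T_{p+1})$ of $(L_p,T_p)$, with intertwining map $J_p$.

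Write $J_{n,p}=J_{p-1}\cdots J_n$, with $J_{n,n}=I$. An eigenvalue of $T_n$ outside $L_n$ remains an eigenvalue of $T_p$ outside $L_p$ for all $p\ge n$.

**Even steps.** There are blocks disjoint from $L_p\cup\sigma(T_p)$, by (5) and because $L_p\ne E$. Choose one whose measure exceeds half the supremum of the measures of such blocks, and apply Lemma 7(i).

**Odd steps.** Once $T_n$ is constructed, choose a countable dense subset of $\ker(T_n-\lambda)^k$ for every eigenvalue $\lambda\notin L_n$ and every $k\ge1$. Attach two tasks to each $x$ in this subset. Performing either task at step $p\ge n$ means applying Lemma 7(ii) to $\lambda$ and $J_{n,p}x$.

- In the *exact* task, take $\lambda'=\lambda$.
- In the *shifted* task, take $\lambda'\in\Lambda\setminus\{\lambda\}$, different from all values of $\lambda'$ used before.

There are countably many tasks. By a diagonal enumeration, arrange that each is performed at infinitely many odd steps.

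**The blocks exhaust $\mu$.** Otherwise, by (5), some block $K$ misses $\bigcup_n(L_n\cup\sigma(T_n))$. The disjoint blocks chosen at the even steps would all have measure greater than $\mu(K)/2$, which is impossible. Hence $\bigcup_n H_{L_n}$ is dense in $H$.

**Passage to the limit.** The operators $T_p-U_{L_p}$ converge in norm to an operator $R$ with $\operatorname{rank}R\le r$ and $\|R\|<\varepsilon$. Put $T=U+R$. As $p\to\infty$, the maps $J_{n,p}$ converge in norm to maps $V_n:H_{L_n}\to H$ satisfying

$$TV_n=V_nT_n,\qquad V_pJ_{n,p}=V_n,\qquad\|V_nx-x\|\le\Big(\prod_{p\ge n}(1+\delta_p)-1\Big)\|x\|.$$

In particular, $V_n$ is injective, $\|V_n\|\le2$, and the union of the ranges of the $V_n$ is dense.

Let $N_\lambda$ be the increasing union of the spaces $V_nN(T_n,\lambda)$, over those $n$ for which $\lambda\in\sigma(T_n)\setminus L_n$. Since all the pairs are good, the spaces $N_\lambda$ form a complete family in $H$.

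**Mixing.** In an exact task, the solution $g$ belongs to $N(T_{p+1},\lambda)$. Hence $V_nx\in(T-\lambda)N_\lambda$. The chosen vectors $x$ span the finite-dimensional space $N(T_n,\lambda)$. Therefore $(T-\lambda)N_\lambda=N_\lambda$.

Every vector of $N_\lambda$ thus lies in $\ker(T-\lambda)^k\cap\operatorname{ran}(T-\lambda)^k$ for some $k$. By the mixing criterion, $T$ is mixing.

**Eigenvectors.** Suppose step $p$ performs the shifted task for $x\in\ker(T_n-\lambda)^k$. Put $h=\lambda'-\lambda$ and

$$u_p=hV_{p+1}g+V_nx+\sum_{j=1}^{k-1}h^{-j}V_n(T_n-\lambda)^jx .\tag{8}$$

Since $(T-\lambda')V_{p+1}g=V_nx$, a telescoping sum gives $(T-\lambda')u_p=0$. The first term of (8) has norm at most $2\delta_p$. The last sum belongs to $V_n\ker(T_n-\lambda)^{k-1}$.

Each task is performed infinitely often. Induction on $k$ therefore shows that the closed span of the $u_p$ contains $V_n\ker(T_n-\lambda)^k$ for all $n$, all $k$, and all $\lambda\in\sigma(T_n)\setminus L_n$. So the $u_p$ are complete.

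For $k=1$, formula (8) shows that every vector of $V_n\ker(T_n-\lambda)$ is a limit of vectors $u_q$ with $q\to\infty$. This applies to $u_p$ itself, because $u_p\in V_{p+1}\ker(T_{p+1}-\lambda')$ and $\lambda'\notin L_{p+1}$. The eigenvalues $\lambda'$ are distinct points of $\Lambda$. Hence the nonzero $u_p$ satisfy Grivaux's criterion. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** If $U$ has a hypercyclic finite rank perturbation $U+R$, of any norm, then $U$ is singular and $m(U)\le\operatorname{rank}R$, by Proposition 3 and Lemma 2.

An isolated point of $\sigma(U)$ would then be an eigenvalue of finite multiplicity. By continuity of Riesz projections, every sufficiently small perturbation of $U$ would have spectrum near that point, and so outside $\sigma_{\rm ess}(U)$. By (1), such a perturbation is not hypercyclic. Thus (a) implies (b).

Assume (b). By Lemma 1, $U$ is a sum of $m(U)$ singular operators of multiplicity one, each with spectrum $\sigma(U)$. They inherit $(*)$ if $U$ satisfies it. Applying Proposition 8 to each summand gives (c). Under $(*)$ the rank is at most $m(U)$, and hence exactly $m(U)$.

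Under the hypothesis on roots of unity, take $\Lambda$ to be the set of roots of unity in $\sigma(U)\setminus\sigma_p(U)$. The periodic vectors are then dense.

Clearly (c) implies (a). The last assertion of the theorem follows from the first paragraph of this proof. ∎

**Proof of Theorem B.** Rank two suffices by Theorem A, and rank one does not by Proposition 4. ∎

**Proof of Theorem C.** The first assertion is Proposition 3. Isolated eigenvalues of finite multiplicity are excluded as in the proof of Theorem A.

Conversely, let $U$ be singular with no such eigenvalues. Let $E_0$ be the closure of the set of isolated points of $\sigma(U)$. Write $U=U_1\oplus U_2\oplus U_3$, where $U_1$ is the spectral part on $\sigma(U)\setminus E_0$, and $U_2,U_3$ are the continuous and pure point parts on $E_0$. Omit any summand acting on the zero space.

The spectra of $U_1$ and $U_2$ are perfect. Split these operators by Lemma 1, and apply Proposition 8 to the summands with summable values of $\varepsilon$. This gives mixing perturbations of $U_1$ and $U_2$ of arbitrarily small trace norm.

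The operator $U_3$ is diagonal, and each isolated point of $\sigma(U)$ occurs infinitely often on its diagonal. A diagonal perturbation of arbitrarily small trace norm moves all the other entries to such points. The result is a sum of operators $\lambda I$ on infinite-dimensional spaces. Add to each a backward weighted shift with positive weights, the total sum of all weights being as small as we please. Each summand is then mixing by the mixing criterion. The orthogonal sum of all the operators obtained is mixing. ∎

**Proof of Theorem D.** Necessity follows from (1).

Let $F\subset\mathbb T$ be closed and nonempty, and let $\Lambda$ be a countable dense subset of $F$. Choose a purely atomic $\mu$ with support $\mathbb T$ and no atoms in $\Lambda$. Then $r=1$ and all blocks are singletons.

Repeat the construction in Proposition 8 with the following changes. Start with $L_1=\{\zeta_1\}$ and $T_1=\lambda_1I$ for some $\lambda_1\in\Lambda$. Perform only exact tasks, each infinitely often. Attach them to every $\lambda\in\Lambda$ and every $x$ in a countable dense subset of $N(T_n,\lambda)$, even when this space is $\{0\}$.

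Step $p$ adds one atom $\zeta_{p+1}$ within $\delta_p$ of the point $\lambda$ being treated, and uses $S'=\lambda I$. Hence $\sigma(T_n)\subset\Lambda$ for all $n$, and the cluster set of $(\zeta_n)$ is exactly $F$.

On the closure of $\bigcup_n H_{L_n}$, the limit $T$ is a rank one perturbation of $\operatorname{diag}(\zeta_n)$. As before, the spaces $N_\lambda$ are complete in this space and satisfy $(T-\lambda)N_\lambda=N_\lambda$. So $T$ is mixing, and $\sigma(T)=F$ by (1). ∎

**Remarks.** Taking $F=\{1\}$ gives a unitary operator with isolated eigenvalues and a mixing rank one perturbation. So the smallness requirement in Theorem A(a) cannot be dropped for general spectra.

Two matters are not settled here. The first is which configurations of isolated eigenvalues can be removed by a hypercyclic finite rank perturbation that is not required to be small. The second is the exact minimal rank when (b) holds and $(*)$ fails; we know that it lies between $m(U)$ and $2m(U)$.
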